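\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\def\RR{{\mathbf R}}
\def\QQ{{\mathbf Q}}
\def\ZZ{{\mathbf Z}}
\def\PP{{\mathbf P}}
\def\BB{{\mathbf B}}
\def\cO{\mathcal{O}}
\def\cE{\mathcal{E}}
\def\fra{\mathfrak{a}}
\def\frb{\mathfrak{b}}
\def\frm{\mathfrak{m}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Null}{Null}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\NS}{N}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{A relative Nakamaye theorem over a singular base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be an $\RR$-Cartier divisor on a projective variety $X$, with arbitrary singularities and in any characteristic. We show that away from the subvarieties on which the restricted volume of $D$ tends to zero, adding a large multiple of $D$ to a relatively ample divisor on a smooth variety over $X$ removes its augmented base locus. Consequently, the description of the augmented base locus in \cite{ELMNP2} holds to first order on every projective variety. The main tool is an orthogonality estimate for divisors of small numerical dimension.
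\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a projective variety over an algebraically closed field $k$, and let $D$ be an $\RR$-Cartier $\RR$-divisor on $X$. Perturbing the stable base locus in the two possible directions gives the \emph{non-nef locus} and the \emph{augmented base locus},
$$\BB_-(D)=\bigcup_A\BB(D+A),\qquad \BB_+(D)=\bigcap_A\BB(D-A),$$
where $A$ runs over the ample $\RR$-divisors making the perturbation rational. Both depend only on the class of $D$, so one wants numerical invariants that detect them. On a smooth variety, $\BB_-(D)$ is detected by asymptotic orders of vanishing. This is proved in \cite{ELMNP1} in characteristic zero, and by Musta\c{t}\u{a} \cite{Mus} in positive characteristic.

The invariant attached to $\BB_+(D)$ is the restricted volume. For a $\QQ$-divisor $L$ and a subvariety $V$ of dimension $d\geq 0$, it is given by
$$\vol_{X|V}(L)=\limsup_{m\to\infty}\frac{\dim {\rm Im}\big(H^0(X,mL)\to H^0(V,mL|_V)\big)}{m^d/d!},$$
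with $m$ sufficiently divisible. We put $\vol^+_{X|V}(D)=\inf_A\vol_{X|V}(D+A)$, and we define the \emph{null locus} $\Null(D)$ as the union of those $V$ with $\vol^+_{X|V}(D)=0$. We regard these loci as sets of not necessarily closed points. One always has $\Null(D)\subseteq\BB_+(D)$, and the main theorem of \cite{ELMNP2} says that equality holds when $X$ is a smooth complex variety.

When $D$ is nef we have $\vol^+_{X|V}(D)=(D^d\cdot V)$, and the equality is due to Nakamaye \cite{Nak}. This case was extended to positive characteristic in \cite{CMM} and to all projective schemes in \cite{Bir}. For divisors that are not nef, Boucksom, Cacciola and Lopez \cite{BCL} showed that on a normal variety $\vol_{X|V}(L)=0$ for every component $V$ of $\BB_+(L)$; see \cite{Lop} for a version with real coefficients. As they point out, this is much weaker than the vanishing of the numerical invariant $\vol^+$. On a singular variety, multiplier ideals and test ideals may vanish at a point for reasons unrelated to $D$. Nor can one simply apply the smooth case to a resolution $f\colon Y\to X$, since $\BB_+(f^*D)$ contains the entire exceptional locus.

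We prove that outside $\Null(D)$, the divisor $D$ has the same effect as an ample divisor on every smooth variety over $X$ (see Theorem~\ref{thm_rel} below).

\smallskip
\noindent{\bf Theorem A}.
Let $X$ be a projective variety over an algebraically closed field, $D$ an $\RR$-Cartier $\RR$-divisor on $X$, and $x\notin\Null(D)$. If $f\colon Y\to X$ is a morphism from a smooth projective variety and $G$ is any $f$-ample $\RR$-divisor, then
$$f^{-1}(x)\cap\BB_+(\lambda f^*D+G)=\emptyset\quad\text{for all }\lambda\gg0.$$
\smallskip

There is no assumption on the characteristic, on the singularities of $X$, or on the fibers of $f$. Since $G$ may be twisted by arbitrarily negative divisors from $X$, we obtain the following statement about linear systems on $X$ itself (see Theorem~\ref{thm_val}).

\smallskip
\noindent{\bf Theorem B}.
Let $X$ be a projective variety over an algebraically closed field and $v$ a divisorial valuation of $k(X)$. There is a constant $N$, depending only on $X$ and $v$, such that the following hold whenever the center of $v$ is not contained in $\Null(D)$.
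\begin{enumerate}
\item[i)] If $D$ is Cartier, then for every Cartier divisor $B$ and all $m\gg0$, there is a section $s$ of $\cO_X(mD+B)$ with $v(s)\leq N$.
\item[ii)] As $\QQ$-divisors $D'$ tend to $D$ in $\NS^1(X)_\RR$, we have $v(\|D'\|)=o(|D'-D|)$.
\end{enumerate}
\smallskip

If the center of $v$ is not contained in $\BB_+(D)$, then $v(\|D'\|)$ vanishes identically near $D$. Thus Theorem~B gives the equality $\Null(D)=\BB_+(D)$ to first order on every projective variety. We do not prove the equality itself for arbitrary singularities; Remark~\ref{rem_open} explains what is missing. It does follow in the next setting, which includes smooth varieties in every characteristic and their quotients by arbitrary finite groups (see Theorem~\ref{thm_exact}).

\smallskip
\noindent{\bf Theorem C}.
Let $X$ be a normal projective variety over an algebraically closed field. Suppose that $x\in X$ has finite fiber under some surjective morphism from a smooth projective variety. Then $x\in\BB_+(D)$ if and only if $x\in\Null(D)$.
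\smallskip

As in \cite{Nak} and \cite{ELMNP2}, the proof has two parts: positivity of the restricted volume makes an order of vanishing small, and a small order of vanishing can be removed. The second part follows from the uniform global generation theorem of \cite{Mus}. The new ingredient is the first part, Theorem~\ref{thm_key}, which uses no vanishing theorem. Given $V$ of dimension $d$, we keep only $d+1$ sections of a multiple of $D+A$. They define a semiample divisor $Q$ with $Q^{d+1}=0$, and we prove along the fibers of $Q$ a version of the orthogonality theorem of \cite{BDPP}. The model on which $Q$ lives is uncontrolled as $A\to0$, but the estimates involve only bounded intersection numbers. The result may be viewed as a uniform form of the Zariski--Fujita theorem on isolated base points \cite{Fuj}.

In \S2 we collect the facts that we need about base loci and volumes, and we construct $Q$. The consequences of uniform global generation are recorded in \S3. Section~4 is devoted to Theorem~\ref{thm_key}. We deduce Theorem~A in \S5, and Theorems~B and C in \S6.

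\section{Augmented base loci and restricted volumes}

We work over an algebraically closed field $k$ of any characteristic. Varieties are reduced and irreducible. By a $\QQ$-divisor or an $\RR$-divisor we mean a linear combination of Cartier divisors. Pull-backs are taken up to linear equivalence, and are often omitted from the notation. If $M$ is a $\QQ$-divisor with an effective multiple and $v$ is a divisorial valuation, then $v(\|M\|)$ is the infimum of $v(s)/m$ over the nonzero sections $s$ of all multiples $mM$. This invariant is homogeneous and subadditive in $M$. For a proper subvariety $Z$ of a smooth variety, we obtain in this way $\ord_Z(\|M\|)$.

The following properties are formal and hold in every characteristic, see \cite[\S1]{ELMNP1}.

\begin{proposition}\label{prop_formal}
Let $M$ be an $\RR$-divisor on a projective variety.
\begin{enumerate}
\item[i)] The set $\BB_+(M)$ depends only on the ray spanned by the class of $M$. It is a proper subset if and only if $M$ is big.
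\item[ii)] We have $\BB_+(M)=\BB(M-A)$ for every sufficiently small ample $A$ such that $M-A$ is rational.
\item[iii)] We have $\BB_+(M+M')\subseteq\BB_+(M)$ if $M'$ is nef or has sufficiently small class.
\item[iv)] If $L$ is a $\QQ$-divisor and $\mu\geq0$, then $\BB(L)\subseteq\BB_+(L)$ and $\BB_+(M+\mu L)\subseteq\BB_+(M)\cup\BB(L)$.
\end{enumerate}
\end{proposition}

Note that
\begin{equation}\label{eq_incl}
\BB_-(D)\subseteq\Null(D)\subseteq\BB_+(D).
\end{equation}
Indeed, if $V\subseteq\BB(D+A)$, then $\vol_{X|V}(D+A)=0$. If $V\not\subseteq\BB(D-A)$, then $\vol^+_{X|V}(D)\geq(A^d\cdot V)$.

We write $M\leq M'$ when $M'-M$ is pseudo-effective. Intersection numbers of nef divisors are monotone for this order. We use three standard facts about the volume on an $n$-dimensional projective variety (see \cite{Laz}, and \cite{Tak}, \cite{Cut} for positive characteristic). First, it is birationally invariant and continuous on $\NS^1_\RR$. Second, for nef $N_1$ and $N_2$ we have Siu's inequality
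$$\vol(N_1-N_2)\geq(N_1^n)-n(N_1^{n-1}\cdot N_2).$$
Third, Fujita's approximation theorem says that the volume of a big $\QQ$-divisor $M$ is the supremum of $(P^n)$ over all decompositions $M\sim_\QQ P+F$ on birational models, with $P$ ample and $F$ effective.

The next lemma extracts $d+1$ sections from a lower bound on the restricted volume. It uses the valuations familiar from Okounkov bodies \cite{LM}.

\begin{lemma}\label{lem_sections}
Let $L$ be a $\QQ$-divisor on $X$ and $V\not\subseteq\BB_+(L)$ a subvariety of dimension $d$, with $\vol_{X|V}(L)\geq\delta>0$. There are $m\geq1$ and sections $s_0,\ldots,s_d$ of $\cO_X(mL)$, nonzero on $V$, that define a dominant rational map $V\dashrightarrow\PP^d$ of degree at least $\delta m^d/(2\cdot3^d\,d!)$.
\end{lemma}

\begin{proof}
Let $A$ be very ample. There is $m_0$ with $V\not\subseteq\Bs(m_0L-A)$. Writing $m=qm_0+j$ with $0\leq j<m_0$, we have
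$$mL-A=q(m_0L-A)+\big(jL+(q-1)A\big),$$
so $V\not\subseteq\Bs(mL-A)$ for all large $m$ with $mL$ integral. We choose such an $m$ for which the image $U$ of $H^0(X,mL)$ in $H^0(V,mL|_V)$ has dimension at least $\delta m^d/(2\,d!)$.

At a general point of $V$, take local coordinates that are quotients of sections of $A$. Let $\nu\colon U\smallsetminus\{0\}\to\ZZ^d$ be the associated lexicographic valuation and $\Gamma$ its image. Then $\#\Gamma=\dim U$, and by the choice of $m$ the set $\Gamma$ contains $0$ and the standard basis vectors.

Choose $\gamma_0,\ldots,\gamma_d\in\Gamma$ maximizing $I=|\det(\gamma_1-\gamma_0,\ldots,\gamma_d-\gamma_0)|$. Then $I>0$ is the index of the lattice $\Xi$ spanned by the $\gamma_i-\gamma_0$. By Cramer's rule and maximality, each element of $\Gamma$ has the form $\gamma_0+\sum t_i(\gamma_i-\gamma_0)$ with $|t_i|\leq1$. A coset of $\Xi$ contains at most $3^d$ such points, hence $\#\Gamma\leq3^dI$.

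Let $s_i$ be sections whose restrictions have values $\gamma_i$. The functions $s_i/s_0$ on $V$ have linearly independent values. They are therefore algebraically independent, and the field that they generate has value group $\Xi$. The degree of $k(V)$ over this field is at least $[\ZZ^d:\Xi]=I$.
\end{proof}

We also need an upper bound for the volume of a divisor on a variety fibered over $\PP^d$. The exact value of the constant will be essential.

\begin{lemma}\label{lem_fiber}
Let $g\colon W\to\PP^d$ be a morphism from a projective variety of dimension $n=d+c$, with $d\geq1$, and let $Q$ be a positive multiple of $g^*\cO(1)$. If $P$ and $H$ are nef $\QQ$-divisors and $(Q^d\cdot H^c)>0$, then
$$(P^n)\leq\binom nd\mu^d\,(Q^d\cdot P^c),\quad\text{where}\quad\mu=\frac{(P\cdot Q^{d-1}\cdot H^c)}{(Q^d\cdot H^c)}.$$
\end{lemma}

\begin{proof}
By homogeneity, we may assume that $Q=g^*\cO(1)$ and that $P$ is Cartier. The map $g$ is surjective, so $\cE_m=g_*\cO_W(mP)$ is torsion-free. By asymptotic Riemann--Roch on the generic fiber, its rank is $(Q^d\cdot P^c)m^c/c!+o(m^c)$.

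Fix a closed point $z$ at which $\cE_m$ is locally free, and suppose that a nonzero section of $\cE_m$ vanishes at $z$ to order $\nu$. On the blow-up of $W$ along $\frm_z\cO_W$, let $E$ be the divisor defined by this ideal. Then $mP-\nu E$ is effective and $Q-E$ is nef. Moreover $E\cdot(Q-E)^{d-1}\equiv Q^d$, as this holds on the blow-up of $\PP^d$ at $z$. Hence
$$\nu\,(Q^d\cdot H^c)\leq m\,(P\cdot(Q-E)^{d-1}\cdot H^c)\leq m\,(P\cdot Q^{d-1}\cdot H^c),$$
that is, $\nu\leq m\mu$. Taking jets at $z$ gives
$$h^0(W,mP)\leq{\rm rk}(\cE_m)\binom{\lfloor m\mu\rfloor+d}{d}.$$
We divide by $m^n/n!$ and let $m$ go to infinity.
\end{proof}

\section{Removing small orders of vanishing}

In this section $Y$ is a smooth projective variety of dimension $n$, and $Z$ denotes a proper subvariety. We record two consequences of uniform global generation.

\begin{proposition}\label{prop_remove}
There is an ample Cartier divisor $G_0$ on $Y$ with the following property. If $M$ is a $\QQ$-divisor with $\ord_Z(\|M\|)<1$ and $E$ is a Cartier divisor with $E-M$ nef, then $Z\not\subseteq\Bs(E+G_0)$.
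\end{proposition}

\begin{proof}
Let $H$ be very ample, and put $G_0=K_Y+jH$, with $j\geq n+1$ so large that $G_0$ is ample. By hypothesis, there is a section $s$ of some $mM$ whose order at a general closed point $y\in Z$ is less than $m$.

Suppose that $k$ has characteristic $p>0$. By \cite[Theorem~4.1 and Remark~4.2]{Mus}, the sheaf $\tau(\|M\|)\otimes\cO_Y(E+G_0)$ is globally generated, where $\tau(\|M\|)$ is the asymptotic test ideal. If $\fra$ is the base ideal of $|mM|$, then $\tau(\|M\|)$ contains $(\fra^{\lceil q/m\rceil})^{[1/q]}$ for every power $q$ of $p$. For $q\gg0$ the order of $s^{\lceil q/m\rceil}$ at $y$ is less than $q$, so $\fra^{\lceil q/m\rceil}\not\subseteq\frm_y^{[q]}$. Thus $\tau(\|M\|)$ is trivial at $y$, and $y\notin\Bs(E+G_0)$.

In characteristic zero we use instead the multiplier ideal of $\frac1m{\rm div}(s)$. It is trivial at $y$ by \cite[Proposition~9.5.13]{Laz}, and its twist by $E+G_0$ is globally generated by \cite[Proposition~9.4.26]{Laz}.
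\end{proof}

\begin{corollary}\label{cor_remove}
There is an ample divisor $G_1$ on $Y$ such that for every $\QQ$-divisor $M$ and every rational $\theta>\ord_Z(\|M\|)$, we have $Z\not\subseteq\BB_+(M+\theta G_1)$.
\end{corollary}

\begin{proof}
Let $H_1,\ldots,H_\rho$ be ample Cartier divisors giving a basis of $\NS^1(Y)_\RR$, and put $G_1=G_0+2\sum H_i$. After rescaling $M$, we may assume that $\theta=1$. Write $M\equiv\sum a_iH_i$ and $E=\sum\lceil a_i\rceil H_i$. The proposition gives $Z\not\subseteq\Bs(E+G_0)$, and $M+G_1-(E+G_0)$ is ample.
\end{proof}

\section{A uniform decay result}

We now prove the key estimate. Its point is that $\lambda$ does not depend on $L$, so that $L$ can afterwards be allowed to approach $D$.

\begin{theorem}\label{thm_key}
Let $f\colon Y\to X$ be a morphism of projective varieties, with $Y$ smooth, and let $\xi$ be an $f$-ample $\QQ$-divisor. Let $Z$ be an irreducible component of $\BB(\xi)$ such that $V=f(Z)$ is an irreducible component of $f(\BB(\xi))$ and $V\neq f(Y)$. Fix an ample divisor $A$ on $X$ and $\delta,\varepsilon>0$. Then there is a positive integer $\lambda$ such that
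$$\ord_Z(\|\lambda f^*L+\xi\|)<\varepsilon$$
for every $\QQ$-divisor $L$ on $X$ with $A-L$ ample, $V\not\subseteq\BB_+(L)$, and $\vol_{X|V}(L)\geq\delta$.
\end{theorem}

We first set up the notation. Put
$$n=\dim Y,\quad d=\dim V,\quad c=n-d,\quad r={\rm codim}(Z,Y),$$
so that $1\leq r\leq c$. After replacing $A$ by a multiple, we may assume that $H=\xi+f^*A$ is ample. Until the end of this section, a \emph{constant} is a positive number depending only on $f$, $\xi$, $Z$, $A$, and $\delta$.

Given $L$, choose sections $s_0,\ldots,s_d$ of some $m_0L$ as in Lemma~\ref{lem_sections}. Let $X'\to X$ be the blow-up of their base ideal, and $Y'\to Y$ the normalized blow-up of its inverse image. Both are isomorphisms over a neighborhood of the generic point of $V$. We denote strict transforms by a prime. We have morphisms $Y'\to X'\to\PP^d$, and we let $Q$ be $1/m_0$ times the pull-back of $\cO(1)$. Thus $Q$ is semiample, and $L-Q$ is $\QQ$-linearly equivalent to an effective divisor on $X'$ whose support does not contain $V'$. In particular,
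\begin{equation}\label{eq_Q}
Q\leq A,\qquad Q^{d+1}=0,\qquad(Q^d\cdot V')\geq\frac{\delta}{2\cdot3^d\,d!}.
\end{equation}

There is a constant $c_0$ such that
\begin{equation}\label{eq_lower}
(Q^d\cdot H^c)\geq c_0\quad\text{and}\quad(Q^d\cdot H^{c-r}\cdot Z')\geq c_0.
\end{equation}
To see this, fix subvarieties $Y=Y_0\supset Y_1\supset\cdots\supset Y_c$, with $Y_i$ of codimension $i$, such that $Y_r=Z$ and $Y_c$ is generically finite onto $V$. Fix also $j$ such that each $jH|_{Y_i}$, for $i<c$, has a nonzero section vanishing on $Y_{i+1}$. Since $Q$ and $H$ are nef,
$$j\,(Q^d\cdot H^{c-i}\cdot Y_i')\geq(Q^d\cdot H^{c-i-1}\cdot Y'_{i+1}).$$
As $(Q^d\cdot Y_c')\geq(Q^d\cdot V')$, we obtain (\ref{eq_lower}) from (\ref{eq_Q}).

For an integer $\lambda\geq1$ and $m$ sufficiently divisible, let $\frb$ be the base ideal of $|m(\lambda Q+\xi)|$ on $Y'$. Its zero locus lies over $\BB(\xi)$, because $Q$ is semiample. On the blow-up of $\frb$ we have a decomposition
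\begin{equation}\label{eq_decomp}
\lambda Q+H-A=\lambda Q+\xi=P+F,
\end{equation}
where $mF$ is the effective divisor defined by $\frb$, and $P$ is semiample. We define
$$\gamma(\lambda)=\sup_m\,(Q^d\cdot P^c).$$
Since $P\leq\lambda Q+H$, it follows from (\ref{eq_Q}) that for $i+j+l=c$,
\begin{equation}\label{eq_upper}
0\leq(Q^d\cdot P^i\cdot H^j\cdot A^l)\leq(Q^d\cdot H^{i+j}\cdot A^l)\leq(H^{i+j}\cdot A^{d+l}).
\end{equation}
In particular $0\leq\gamma(\lambda)\leq C_1$, for a constant $C_1$.

The first lemma below bounds the order of vanishing by the failure of orthogonality in (\ref{eq_decomp}). The second shows that such a failure forces $\gamma$ to grow.

\begin{lemma}\label{lem_local}
For every decomposition (\ref{eq_decomp}), we have
$$(Q^d\cdot P^{c-1}\cdot F)\geq c_0\cdot\ord_Z(\|\lambda f^*L+\xi\|)^r.$$
\end{lemma}

\begin{proof}
Since $V\neq f(Y)$, the ideal $I_V$ of $V$ pulls back to a nonzero ideal on $Y'$. By de Jong's theorem \cite{dJ}, there is a generically finite surjective morphism $W\to Y'$, with $W$ smooth and projective, such that $\frb\cO_W=\cO_W(-mF)$ and $I_V\cO_W=\cO_W(-T)$ are invertible. We compute on $W$, dividing all intersection numbers by the degree of this morphism.

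Let $E_1,\ldots,E_t$ be the prime divisors on $W$ whose image in $X$ is $V$. They are components of $T$, say with coefficients $m_1,\ldots,m_t>0$. Each $E_j$ maps onto the $d$-dimensional variety $V'\subseteq X'$. Therefore
\begin{equation}\label{eq_kill}
Q^d\cdot A\cdot E_j\equiv0\quad\text{and}\quad Q^d\cdot S\equiv0
\end{equation}
for every subvariety $S\subset E_j$ that does not dominate $V$.

Write $F=F_V+F'$, where $F_V$ is the part supported on the $E_j$. Since $V$ is a component of $f(\BB(\xi))$, no component of $F'$ has image containing $V$. Hence $Q^d\cdot F_V\cdot F'\equiv0$ by (\ref{eq_kill}). Put
$$a_i=(Q^d\cdot H^{c-1-i}\cdot P^i\cdot F_V)\quad\text{for }0\leq i\leq c-1.$$

\noindent{\bf Claim}. We have $a_0\leq a_1\leq\cdots\leq a_{c-1}$.

Fix $i\leq c-2$, and consider the symmetric form
$$q(E,E')=(Q^d\cdot H^{c-2-i}\cdot P^i\cdot E\cdot E').$$
As $H-P=F+A-\lambda Q$, the above relations give $a_i-a_{i+1}=q(F_V,F_V)$. It is thus enough to show that $q$ is negative semidefinite on the span of the $E_j$, and we argue as for Zariski's lemma.

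The form $q$ is nonnegative on pairs of distinct prime divisors. Since $bA-T$ is nef for $b\gg0$, we deduce that
$$\sum_lm_l\,q(E_j,E_l)\leq q(E_j,T)\leq b\,q(E_j,A)=0.$$
For $E=\sum x_jm_jE_j$, this gives
$$q(E,E)=\sum_jx_j^2m_j\sum_lm_l\,q(E_j,E_l)-\sum_{j<l}(x_j-x_l)^2m_jm_l\,q(E_j,E_l)\leq0,$$
which proves the claim.

Let $F_Z$ be the part of $F$ whose components map onto $Z'$. The claim and the nefness of $Q$, $H$, and $P$ imply
$$(Q^d\cdot P^{c-1}\cdot F)\geq a_{c-1}\geq a_{r-1}\geq(Q^d\cdot H^{c-r}\cdot P^{r-1}\cdot F_Z).$$
The ring $R=\cO_{Y',Z'}=\cO_{Y,Z}$ is regular of dimension $r$. Since $Z$ is a component of $\BB(\xi)$, the ideal $\frb R$ has finite colength. The expression of the Samuel multiplicity as an intersection number (see \cite[\S4.3]{Ful}) and the projection formula give
$$(Q^d\cdot H^{c-r}\cdot P^{r-1}\cdot F_Z)=\frac{e(\frb R)}{m^r}\,(Q^d\cdot H^{c-r}\cdot Z')\geq c_0\left(\frac{\ord_{Z'}\frb}{m}\right)^r,$$
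where both sides are zero if $\frb R=R$. Finally, multiplication by the equation of $m\lambda(L-Q)$ turns a section of $m(\lambda Q+\xi)$ on $Y'$ into a section of $m(\lambda f^*L+\xi)$ on $Y$, with the same order along $Z$. Hence $\frac1m\ord_{Z'}\frb\geq\ord_Z(\|\lambda f^*L+\xi\|)$.
\end{proof}

\begin{lemma}\label{lem_growth}
There is a constant $C_2$ with the following property. Given $\lambda\geq1$ and $\kappa>0$, there is an integer $\Lambda>\lambda$, independent of $L$, such that for every decomposition (\ref{eq_decomp}) and every rational $s\in(0,1]$,
$$\gamma(\Lambda)\geq(Q^d\cdot P^c)+cs\,(Q^d\cdot P^{c-1}\cdot F)-C_2s^2-\kappa.$$
\end{lemma}

\begin{proof}
We compare two bounds for $\vol(\Lambda Q+\xi)$, where $\Lambda=\lambda+\mu$ and $\mu\geq1$. The upper bound is
\begin{equation}\label{eq_volup}
\vol(\Lambda Q+\xi)\leq\binom nd(\Lambda+C_3)^d\,\gamma(\Lambda)
\end{equation}
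for a constant $C_3$. To prove it, we may assume that $\Lambda Q+\xi$ is big. Let $\widetilde P$ be the ample part of a Fujita approximation. On a common model, $\widetilde P$ is bounded above by the moving part of $\frac1m|m(\Lambda Q+\xi)|$ for $m$ sufficiently divisible, so $(Q^d\cdot\widetilde P^c)\leq\gamma(\Lambda)$. This is enough if $d=0$. If $d\geq1$, then $\widetilde P\leq\Lambda Q+H$, (\ref{eq_Q}), and (\ref{eq_lower}) give
$$\frac{(\widetilde P\cdot Q^{d-1}\cdot H^c)}{(Q^d\cdot H^c)}\leq\Lambda+\frac{(A^{d-1}\cdot H^{c+1})}{c_0},$$
and (\ref{eq_volup}) follows from Lemma~\ref{lem_fiber}.

For the lower bound, consider the nef divisor $N_s=(1-s)P+sH$. By (\ref{eq_decomp}), we have
$$\Lambda Q+\xi=(\mu Q+N_s-sA)+s\lambda Q+(1-s)F.$$
Siu's inequality therefore yields
$$\vol(\Lambda Q+\xi)\geq\big((\mu Q+N_s)^n\big)-ns\big((\mu Q+N_s)^{n-1}\cdot A\big).$$
The right-hand side is a polynomial in $\mu$ of degree at most $d$. Since $n\binom{n-1}d=c\binom nd$, the coefficient of $\mu^d$ is $\binom nd\varphi(s)$, where
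$$\varphi(s)=(Q^d\cdot N_s^c)-cs\,(Q^d\cdot N_s^{c-1}\cdot A).$$
The other coefficients are bounded in terms of $\lambda$ and constants, because $Q\leq A$ and $N_s\leq\lambda A+H$. Together with (\ref{eq_volup}), this shows that
$$\left(1+\frac{\lambda+C_3}{\mu}\right)^d\gamma(\Lambda)\geq\varphi(s)-\frac{C(\lambda)}{\mu},$$
with $C(\lambda)$ independent of $L$, $m$, and $s$. Since $\gamma(\Lambda)\leq C_1$, we can choose $\mu$, also independent of $L$, $m$, and $s$, such that $\gamma(\Lambda)\geq\varphi(s)-\kappa$.

By (\ref{eq_upper}), the coefficients of the polynomial $\varphi$ are bounded by a constant. Moreover $\varphi(0)=(Q^d\cdot P^c)$, and since $Q^{d+1}=0$,
$$\varphi'(0)=c\,\big(Q^d\cdot P^{c-1}\cdot(H-P-A)\big)=c\,(Q^d\cdot P^{c-1}\cdot F).$$
The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_key}]
Choose a rational $s\in(0,1]$ so small that $cs\,c_0\varepsilon^r-C_2s^2$ is positive, and call this number $2\kappa$. Put $\lambda_0=1$, and let $\lambda_{i+1}$ be the integer that Lemma~\ref{lem_growth} associates to $\lambda_i$ and $\kappa$. Fix $\ell>C_1/\kappa$. None of these choices depends on $L$, and we show that $\lambda=\lambda_\ell$ works.

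Suppose that $\ord_Z(\|\lambda_\ell f^*L+\xi\|)\geq\varepsilon$ for some $L$ as in the statement. Since $\ord_Z(\|f^*L\|)=0$, subadditivity gives the same inequality for every $\lambda_i$ with $i\leq\ell$. We apply Lemmas~\ref{lem_local} and~\ref{lem_growth} to $\lambda_i$ and take the supremum over $m$, to get
$$\gamma(\lambda_{i+1})\geq\gamma(\lambda_i)+\kappa\quad\text{for }0\leq i<\ell.$$
Hence $\gamma(\lambda_\ell)\geq\ell\kappa>C_1$, a contradiction.
\end{proof}

\section{The augmented base locus over a singular base}

We combine the results of the last two sections by Noetherian induction. From now on $X$ is an arbitrary projective variety and $D$ is an $\RR$-divisor on $X$. Points of $X$ need not be closed.

\begin{theorem}\label{thm_rel}
Let $f\colon Y\to X$ be a morphism from a smooth projective variety, and $G$ an $f$-ample $\RR$-divisor. If $x\notin\Null(D)$, then $x\notin f\big(\BB_+(\lambda f^*D+G)\big)$ for all real $\lambda\gg0$.
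\end{theorem}

\begin{proof}
We may assume that $x\in f(Y)$. We may also assume that $f(Y)$ is not a point, since otherwise $G$ is ample. Put $M_\lambda=\lambda f^*D+G$, and let $S_\lambda$ be the union of the irreducible components of $\BB_+(M_\lambda)$ whose image contains $x$.

We first show that $S_\lambda$ decreases with $\lambda$. Given $\mu>0$, take a small ample $A'$ with $D+A'$ rational. Since
$$M_{\lambda+\mu}=(M_\lambda-\mu f^*A')+\mu f^*(D+A'),$$
Proposition~\ref{prop_formal} gives
$$\BB_+(M_{\lambda+\mu})\subseteq\BB_+(M_\lambda)\cup f^{-1}\big(\BB(D+A')\big).$$
By (\ref{eq_incl}) we have $x\notin\BB(D+A')$, so $S_{\lambda+\mu}\subseteq S_\lambda$. Thus $S_\lambda$ is equal to a fixed closed set $S$ for $\lambda\gg0$, and we need to show that $S$ is empty.

Next, $\BB_+(M_\lambda)$ does not dominate $X_0=f(Y)$ for $\lambda\gg0$. Indeed, $\vol^+_{X|X_0}(D)>0$ because $x\in X_0$, so $D|_{X_0}$ is big by continuity of the volume. Let $A$ be an ample divisor on $X$ such that $G+f^*A$ and $A-D$ are ample. For $\lambda\gg0$, the divisor $(\lambda D-A)|_{X_0}$ is numerically equivalent to a positive combination of effective Cartier divisors, and $\BB_+(M_\lambda)$ lies over their supports.

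Suppose that $S\neq\emptyset$. Fix a large $\lambda_0$ and put $M=M_{\lambda_0}$. Choose a component $Z$ of $S$ whose image $V$ is maximal. Then $V$ is a component of $f(\BB_+(M))$ and $V\neq f(Y)$. Since $x\in V$, the number $\delta=\vol^+_{X|V}(D)$ is positive.

By Proposition~\ref{prop_formal}, there is an $f$-ample $\QQ$-divisor $\xi$ such that $M-\xi$ is ample and $\BB(\xi)=\BB_+(M)$. Let $G_1$ be as in Corollary~\ref{cor_remove}, and choose a rational $\theta>0$ with $M-\xi-\theta G_1$ ample. Let $\lambda$ be given by Theorem~\ref{thm_key} for $\xi$, $Z$, $A$, $\delta$, and $\varepsilon=\theta$.

Having fixed $\lambda$, we choose an ample $A'$ with $L=D+A'$ rational, so small that $A-L$ and
$$R=M-\xi-\theta G_1-\lambda f^*A'$$
are ample. We have $\vol_{X|V}(L)\geq\delta$, and $V\not\subseteq\BB_+(L)$ since $x\notin\BB_-(D)$. Therefore $\ord_Z(\|\lambda f^*L+\xi\|)<\theta$, and Corollary~\ref{cor_remove} gives
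$$Z\not\subseteq\BB_+(\lambda f^*L+\xi+\theta G_1).$$
Adding the ample divisor $R$, we obtain $Z\not\subseteq\BB_+(M_{\lambda_0+\lambda})$. This contradicts $Z\subseteq S$.
\end{proof}

\section{Linear systems on the base}

In this section we descend Theorem~\ref{thm_rel} to $X$. We fix a norm on $\NS^1(X)_\RR$. The next statement contains Theorem~B.

\begin{theorem}\label{thm_val}
For every divisorial valuation $v$ of $k(X)$, there is a constant $N$ such that the following hold for every $\RR$-divisor $D$ whose null locus does not contain the center of $v$.
\begin{enumerate}
\item[i)] If $\mathcal B\subset\NS^1(X)_\RR$ is bounded and $\lambda\gg0$, then every Cartier divisor with class in $\lambda D+\mathcal B$ has a section $s$ with $v(s)\leq N$.
\item[ii)] If $D_j$ are $\QQ$-divisors such that $t_j=|D_j-D|$ is positive and tends to zero, then $v(\|D_j\|)/t_j$ tends to zero.
\end{enumerate}
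\end{theorem}

\begin{proof}
By \cite{dJ}, there is a generically finite surjective morphism $f\colon Y\to X$ with $Y$ smooth and projective. Let $w$ be an extension of $v$ to $k(Y)$, with center $Z\subset Y$. Let $G_0$ be as in Proposition~\ref{prop_remove}.

The sheaf $f_*\cO_Y(2G_0)$ is torsion-free, so it has an injection into some $\cO_X(A_0)^{\oplus e}$ that is generically an isomorphism. This gives nonzero rational sections $u_1,\ldots,u_e$ of $2G_0-f^*A_0$ such that for every Cartier divisor $L$ on $X$, each section of $f^*(L-A_0)+2G_0$ can be written as
\begin{equation}\label{eq_expand}
\sum_if^*(s_i)\,u_i,\quad\text{with }s_i\in H^0(X,L).
\end{equation}
We put $N=\max_i|w(u_i)|$. This does not depend on $D$.

To prove i), choose an ample $A_1$ such that $\beta-A_0+A_1$ is ample for all $\beta\in\mathcal B$. The generic point of $f(Z)$ is not in $\Null(D)$. Theorem~\ref{thm_rel}, applied to $G=G_0-f^*A_1$, gives $Z\not\subseteq\BB_+(\lambda f^*D+G)$ for $\lambda\gg0$.

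Let $L$ have class in $\lambda D+\mathcal B$, and put $E=f^*(L-A_0)+G_0$. The difference $E-(\lambda f^*D+G)$ is nef, hence $Z\not\subseteq\BB(E)$. By Proposition~\ref{prop_remove} with $M=E$, the divisor $E+G_0$ has a section that does not vanish along $Z$. Its value under $w$ is zero. In the expression (\ref{eq_expand}) we must then have $v(s_i)+w(u_i)\leq0$ for some $i$, and so $v(s_i)\leq N$.

For ii), fix $K>0$ and put $m_j=\lceil K/t_j\rceil$. By rounding in a basis of ample divisors, we find Cartier divisors $L_j$ such that the classes $m_jD_j-L_j$ are ample and bounded. The classes $L_j-m_jD$ are then bounded too. It follows from i) that for $j\gg0$,
$$m_j\,v(\|D_j\|)\leq v(\|L_j\|)\leq N.$$
Hence $\limsup_jv(\|D_j\|)/t_j\leq N/K$, and $K$ is arbitrary.
\end{proof}

\begin{corollary}\label{cor_linear}
Let $V$ be an irreducible component of $\BB_+(D)$. Suppose that there are a divisorial valuation $v$ with center $V$, a number $b>0$, and $\QQ$-divisors $D_j\to D$ such that $v(\|D_j\|)\geq b\,|D_j-D|>0$. Then $\vol^+_{X|V}(D)=0$.
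\end{corollary}

\begin{proof}
By Theorem~\ref{thm_val}, the generic point of $V$ lies on a subvariety $V_1$ with $\vol^+_{X|V_1}(D)=0$. We have $V_1\subseteq\BB_+(D)$ by (\ref{eq_incl}), so $V_1=V$.
\end{proof}

\begin{theorem}\label{thm_exact}
Suppose that $X$ is normal and that $f\colon Y\to X$ is a surjective morphism from a smooth projective variety, with $f^{-1}(x)$ finite. Then $x\in\BB_+(D)$ if and only if $x\in\Null(D)$. In particular, if $x$ is the generic point of a component $V$ of $\BB_+(D)$, then $\vol^+_{X|V}(D)=0$.
\end{theorem}

\begin{proof}
In view of (\ref{eq_incl}), we assume that $x\notin\Null(D)$ and show that $x\notin\BB_+(D)$. The map $f$ is finite over a neighborhood $U$ of $x$. Let $H$ and $A$ be ample Cartier divisors on $Y$ and $X$, and choose $j$ such that $f_*\cO_Y(-H)\otimes\cO_X(jA)$ is globally generated. Then $jf^*A-H$ has no base points over $U$.

We apply Theorem~\ref{thm_rel} to $G=H-(j+1)f^*A$ and fix a large $\lambda$. Choose a small $\RR$-divisor $\zeta$ such that $L=\lambda D-A-\zeta$ is rational and $A+\zeta$ is ample. Since
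$$f^*L=(\lambda f^*D+G-f^*\zeta)+(jf^*A-H),$$
Proposition~\ref{prop_formal} shows that $\BB(f^*L)$ is disjoint from $f^{-1}(x)$. As $k$ is infinite, some multiple of $f^*L$ has a section vanishing at no point of this finite fiber. Because $X$ is normal, its norm is a section of a multiple of $L$, and this does not vanish at $x$. Thus $x\notin\BB_+(D)$. The last assertion follows as in Corollary~\ref{cor_linear}.
\end{proof}

\begin{remark}\label{rem_open}
Suppose that on some singular variety a component $V$ of $\BB_+(D)$ has $\vol^+_{X|V}(D)>0$. By Theorem~\ref{thm_val}, every asymptotic order of vanishing of $D-tA$ along $V$ is then $o(t)$, so $V$ can enter the base locus only tangentially. On a smooth variety this is ruled out by Corollary~\ref{cor_remove}. The equality $\Null(D)=\BB_+(D)$ on a given variety would likewise follow from the analogue of that corollary, with $\ord_Z$ replaced by a divisorial valuation with center $Z$. We do not know whether this analogue holds on all normal varieties.
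\end{remark}

\end{document}
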